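\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SI}{\mathcal{I}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[2]{\langle #1, #2\rangle}
\newcommand{\vn}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\re}{Re}

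\begin{document}

\title{Embedded singularities for Chen's flow of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen's flow of plane curves is the biharmonic analogue of the curve shortening flow. We prove that it does not satisfy Grayson's theorem, even if embeddedness is assumed at all times. For each even $p\ge2$ we construct a closed solution that is embedded on the whole of its maximal time interval and converges to a curve of positive length with two cusps. The singularities are of Type II: the curvature blows up at the exact rate $(T-t)^{-p/(3p+1)}$, and the blowup is an embedded translating solution, which we also construct. The proof needs neither stability of this translator nor any numerical input. We also disprove the conjecture of Cooper, Wheeler and Wheeler that the Lemniscate of Bernoulli lives longest among curves of winding number zero and given length.
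\end{abstract}

\maketitle

\section{Introduction}

Chen's flow, introduced by Bernard, G.~Wheeler and V.-M.~Wheeler \cite{BWW}, deforms an immersion $f$ into Euclidean space by $\partial_tf=-\Delta^2f$. Its equilibria are the biharmonic submanifolds of Chen's conjecture, the hypersurface case of which has recently been settled \cite{FHY}. For the flow in higher dimensions see \cite{BWW,FHT}. Our subject is the planar flow
\begin{equation}
\label{CF}\tag{CF}
\partial_t\gamma=-\gamma_{s^4}=(k^3-k_{ss})\nu+3kk_s\tau\,,\qquad \gamma:\S\times[0,T)\to\R^2\,,
\end{equation}
studied by Cooper, G.~Wheeler and V.-M.~Wheeler \cite{CWW}. As usual $s$ is arclength, $\tau=\gamma_s$, and $\gamma_{ss}=k\nu$.

The work \cite{CWW} brings out a close resemblance between \eqref{CF} and the curve shortening flow. Length decreases, every closed solution has finite maximal time $T$, and curves near an embedded circle shrink to round points. (Miura and Wheeler \cite{MW} have since improved the last result, and shown that it fails for multiply-covered circles.) For curve shortening, the theorems of Gage--Hamilton \cite{GH} and Grayson \cite{Gr} say that every embedded closed curve shrinks to a round point. Since fourth-order flows can lose embeddedness \cite{GI,Bl}, the corresponding question for \eqref{CF} has two forms.
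\begin{enumerate}[(Q1)]
\item Does every embedded closed curve shrink to a point?
\item Does a closed solution shrink to a point if it \emph{remains} embedded on $[0,T)$?
\end{enumerate}
A simulation in \cite{CWW}, starting from a curve of Mayer \cite{Ma}, suggests that the answer to (Q1) is no. In that simulation the curve first crosses itself and afterwards becomes singular. Question (Q2) asks whether self-intersection is the only obstruction. It is the counterpart of Giga's conjecture, which predicts that a curve diffusion flow never becomes singular while it stays embedded; see \cite{W22}. Known singular solutions of these flows, such as the shrinking lemniscate \cite{EGMWW,CWW} and the looped complete curves of Miura and Rupp \cite{MR}, have self-intersections from the start. For surfaces there is the recent construction by Wheeler of pinchoff under surface diffusion \cite{W26}.

We answer both questions in the negative. The mechanism is the following. Chen's flow has an embedded translating solution $\Gamma$, a hairpin asymptotic to two parallel lines $y=\pm m$. By scaling, a hairpin of width $2m\ell$ retracts with speed $\ell^{-3}$. Suppose that its two sides are the graphs $y=\pm w(x,t)$, and that the gap between them closes at $x=0$ at time $T$, with $w(x,T)\approx mx^p$. A tip at position $X<0$ then has $\ell\approx|X|^p$ and $X'\approx|X|^{-3p}$. If it reaches $x=0$ exactly at time $T$, the curvature blows up and the two sides never meet. For curve shortening, the maximum principle would prevent the gap from closing.

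Our main result is that this scenario occurs.

\begin{thm}
\label{TMmain}
Let $p\ge2$ be an even integer. There is a smooth Chen flow $\gamma:\S\times[0,T)\to\R^2$, $T<\infty$, with the following properties. Here
\[
\ell(t)=\big((3p+1)(T-t)\big)^{\frac{p}{3p+1}}\,.
\]
\begin{enumerate}[(i)]
\item $\gamma(\cdot,t)$ is an embedding for every $t\in[0,T)$.
\item As $t\nearrow T$ the images converge in the Hausdorff metric to $\{(x,y):0\le x\le2R,\ |y|=w_*(x)\}$ for some $R>0$. The function $w_*$ is smooth and positive on $(0,2R)$, even about $R$, and $w_*(x)=mx^p+O(x^{p+1})$. The convergence is smooth away from the two cusps. In particular, length and enclosed area stay bounded away from zero.
\item There are points $(X(t),0)\to(0,0)$ such that the curves $\ell(t)^{-1}\big(\gamma(\S,t)-(X(t),0)\big)$ converge locally smoothly to $\Gamma$. Moreover $\ell(t)\max|k(\cdot,t)|\to\max|k_\Gamma|>0$.
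\end{enumerate}
\end{thm}

The exponents $\frac{p}{3p+1}=\frac27,\frac4{13},\frac6{19},\dots$ all exceed the self-similar exponent $\frac14$, so these singularities are of Type II. We know of no earlier construction of Type II singularities with a determined rate and profile for a fourth-order flow of plane curves. The closest second-order results are those of Angenent and Vel\'azquez \cite{AV95,AV97} on cusps and degenerate neckpinches, where a translator also sits at the tip.

The main difficulty is that $\Gamma$ is not explicit and its linearised operator is not self-adjoint, so the spectrum is unknown. We only analyse the eigenvalue zero, through a comparison argument for a third-order ODE. That is enough to build an approximate solution whose error vanishes to infinite order at time $T$. The other eigenvalues may be unstable, purely imaginary or defective. We show that in every case the linearised flow can be solved with the loss of a fixed power of $T-t$, which the approximate solution can afford. Correcting a high-order approximation is a familiar idea in blowup problems, see \cite{KST}, and we use the inner--outer gluing scheme of \cite{DPW}. Our treatment of the unknown eigenvalues is modelled on the classical way of realising formal solutions of ODE at an irregular singular point \cite{Tu,RS}.

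Our second result concerns the Lemniscate of Bernoulli $\beta$, given by $(x^2+y^2)^2=x^2-y^2$. It shrinks homothetically under \eqref{CF} with $T=\frac1{132}$. In \cite[Appendix B]{CWW} it is conjectured that no closed curve of winding number zero and the same length lives longer.

\begin{thm}
\label{TMlem}
There are smooth closed curves with winding number zero, arbitrarily close to $\beta$ and of the same length, whose Chen flow has maximal time $T>\frac1{132}$.
\end{thm}

The plan of the paper is the following. In Section \ref{sect:gap} we record the equation for graphs and produce the closing gap. Section \ref{sect:translator} constructs $\Gamma$, proves that it is embedded, and studies its linearisation. In Section \ref{sect:approx} we rescale the flow about the tip and build the approximate solution. Section \ref{sect:estimates} contains the estimates needed to correct it, and Section \ref{sect:asymptotics} completes the proof of Theorem \ref{TMmain}. Theorem \ref{TMlem} is proved in Appendix \ref{app:lem}.

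\section{Evolution equations and the closing gap}
\label{sect:gap}

A smooth family of closed curves with normal velocity $V=k^3-k_{ss}$ can be reparametrised to solve \eqref{CF}, so we ignore tangential motion. For a graph $y=w(x,t)$ the equation is
\begin{equation}
\label{EQgraph}
w_t=\SG(w):=-\frac{w_{xxxx}}{(1+w_x^2)^2}+\frac{10w_xw_{xx}w_{xxx}}{(1+w_x^2)^3}+\frac{(4-15w_x^2)w_{xx}^3}{(1+w_x^2)^4}\,.
\end{equation}
Until the end of Section \ref{sect:asymptotics} we fix an even $p\ge2$ and place the singular time at $t=0$.

\begin{lem}
\label{LMgap}
Let $m>0$. There are $R,t_1,c>0$ and a smooth solution $w$ of \eqref{EQgraph} on $\R\times[-t_1,0]$, even and $2R$-periodic in $x$, such that $w(x,0)=mx^p+O(x^{p+2})$ and
\begin{equation}
\label{EQgap}
w(x,t)\ge c\big(|x|+|t|^{1/4}\big)^{p+2}\qquad\text{for }|x|\le R\,.
\end{equation}
\end{lem}

\begin{proof}
Put $f=1-\cos x$ and fix a large number $b_*>0$. Solve \eqref{EQgraph} for a short time $\theta$ with initial data
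\[
f^{p/2}+b_*f^{p/2+1}+\sum_{0\le i<p/2}a_if^i\,,\qquad|a|\le1\,.
\]
The map $a\mapsto(\partial_x^{2i}w(0,\theta))_{i<p/2}$ is continuous, and as $\theta\to0$ it converges uniformly to an invertible linear map. By degree theory it has a zero $a(\theta)$, and $a(\theta)\to0$. Take $\theta$ small and shift it to time zero. Then $w(\cdot,0)$ is $C^{p+2}$-close to $f^{p/2}+b_*f^{p/2+1}$. Hence it is positive for $0<|x|\le\pi$ and equals $\mu x^p+O(x^{p+2})$, with $\mu$ close to $2^{-p/2}$.

Give $x$ weight one and $t$ weight four, and set $r=|x|+|t|^{1/4}$. Let $j\ge2$ be the lowest weight in the Taylor series of $w$ at the origin. The nonlinear terms of \eqref{EQgraph} have weight at least $3j-6>j-4$. So the part of weight $j$ solves $w_t=-w_{xxxx}$ and is determined by its values at $t=0$. Therefore $j=p$ and
\[
w=\mu H_p+O(r^{p+2})\,,\qquad H_p=\sum_{i\ge0}\frac{|t|^i}{i!}\,\partial_x^{4i}x^p\,.
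\]
If $4$ divides $p$, then $H_p\ge cr^p$. Otherwise $w_{xx}=\mu p(p-1)H_{p-2}+O(r^p)\ge cr^{p-2}$ near the origin, and $w(0,t)=(c_1+o(1))|t|^{(p+2)/4}$. By \eqref{EQgraph}, $c_1$ is a positive multiple of $\partial_x^{p+2}w(0,0)$ plus a term depending only on $\mu$. So $c_1>0$ when $b_*$ is large.

In both cases \eqref{EQgap} holds near the origin, and therefore for $|x|\le\pi$ on a short time interval. A parabolic rescaling changes $\mu$ to $m$.
\end{proof}

\section{The translating solution}
\label{sect:translator}

A curve with $\tau=(\sin\phi,\cos\phi)$ and $\nu=(\cos\phi,-\sin\phi)$ translates with velocity $e_1=(1,0)$ if and only if
\begin{equation}
\label{EQode}
k''=k^3-\cos\phi\,,\qquad k=\phi'\,,
\end{equation}
where primes denote arclength derivatives. Along solutions, the quantities
\[
E=kk'+\sin\phi\,,\qquad J=\tfrac12k'^2-\tfrac14k^4+k\cos\phi
\]
satisfy
\begin{equation}
\label{EQmono}
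E'=k'^2+k^4\,,\qquad J'=-k^2\sin\phi\,.
\end{equation}

\begin{prop}
\label{PNexist}
Equation \eqref{EQode} has an odd solution $\phi:\R\to\R$ with $k(0)>0$ and $0<\phi<\pi$ on $(0,\infty)$. For every $\eta<\frac12$, $\phi-\frac\pi2$ and all its derivatives are $O(e^{-\eta s})$ as $s\to\infty$.
\end{prop}

\begin{proof}
Consider the odd solution with $k(0)=k_0>0$. Since $E(0)=0$, we have $E>0$ for $s>0$.

Suppose first that $\phi$ stays in $(0,\pi)$ on its maximal interval $(0,s^*)$. Then $J$ decreases, so $|k'|\le C(1+k^2)$. We claim that $E\le1$. If $E(s_0)>1$, then $(k^2/2)'\ge E(s_0)-1>0$ for $s\ge s_0$. So $|k|$ increases, $\phi$ is monotone, and $\int_{s_0}^{s^*}|k|\,ds\le\pi$. This forces $s^*<\infty$. But $|(\log(1+|k|))'|\le C(1+|k|)$ is then integrable, so $k$ and $k'$ are bounded, which contradicts maximality.

Thus $\int k'^2+k^4\,ds\le1$. It follows that $k$ and $k'$ are bounded, $s^*=\infty$, and $k\to0$. As $k'''$ is bounded, $k'$ and $k''$ also tend to zero, and so $\phi\to\frac\pi2$. This equilibrium is hyperbolic, with stable eigenvalues $e^{\pm2\pi i/3}$, which gives the rate of decay.

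It remains to find such a $k_0$. Where $\phi$ first leaves $(0,\pi)$ we have $kk'=E>0$, so the exit is transversal. The sets of $k_0$ with exit through $0$ and through $\pi$ are therefore open and disjoint. The first contains all small $k_0$, because for $k_0=0$ the solution is $-s^3/6+\dotsb$. The second contains all $k_0>1$, because $k$ is then increasing. Since $(0,\infty)$ is connected, some $k_0$ lies in neither set.
\end{proof}

Fix this solution, and let
\[
\Gamma(s)=(x(s),y(s))=\int_0^s(\sin\phi,\cos\phi)\,.
\]
The curve $\Gamma$ is symmetric about the $x$-axis, and $x$ increases strictly to infinity on $[0,\infty)$. The function $y$ oscillates, so embeddedness requires an estimate.

\begin{prop}
\label{PNembedded}
We have $y(s)>0$ for all $s>0$, and $m:=\lim_{s\to\infty}y(s)>0$. In particular $\Gamma$ is embedded.
\end{prop}

\begin{proof}
Let $s_1$ be the first point with $\phi=\frac\pi2$. The function $y$ increases on $[0,s_1)$, so we may assume that $s_1<\infty$. On $[0,s_1)$ we have $k>0$. Indeed, after a first zero of $k$ there, $k''$, $k'$ and $k$ would all stay negative, and $\phi$ could not tend to $\frac\pi2$.

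Thus $f=k^2$ is an even function of $\phi\in[-\frac\pi2,\frac\pi2]$, and by \eqref{EQode}
\[
f_{\phi\phi}=2f-2f^{-1/2}\cos\phi\,.
\]
A negative minimum of $f-\frac34\cos\phi$ would be interior, and there its second derivative would be less than $\frac94\cos\phi-\frac4{\sqrt3}\sqrt{\cos\phi}<0$. So $k^2\ge\frac34\cos\phi$ on $[0,s_1]$. Using $k\,ds=d\phi$, \eqref{EQmono} and $J(0)=k_0-\frac14k_0^4\le\frac34$, we find
\begin{equation}
\label{EQthree}
\int_0^{s_1}k^3\,ds\ge\frac34\,,\qquad
E(s_1)\ge\Big(\frac34\Big)^{3/2}\frac\pi4>\frac12\,,\qquad
J(s_1)\le\frac34-\frac1{\sqrt3}<0.18\,.
\end{equation}

Now let $s\ge s_1$. There $0\le J<0.18$, since $J$ decreases to zero. If $\sin\phi$ has a minimum smaller than one on $[s_1,\infty)$, then $k=0$ and $\sin\phi=E$ at that point. Hence $\sin\phi>\frac12$ on $[s_1,\infty)$. At a negative minimum of $k$ we have $k'=0$ and $\cos\phi\le k^3$, so $J\ge\frac34k^4$. Hence $k^4<0.24<0.7^4$ wherever $k\le0$. These two facts give $k^3\ge-0.7k^2\ge1.4J'$, and so by \eqref{EQthree}
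\[
\int_0^sk^3\,ds\ge\frac34-1.4\,(0.18-J(s))=0.498+1.4J(s)\,.
\]

Integrating \eqref{EQode} gives $y(s)=\int_0^sk^3\,ds-k'(s)$. In particular $m\ge0.498$. At a local minimum of $y$ in $(s_1,\infty)$ we have $\cos\phi=0$ and $k\le0$, so $k'^2=2J+\frac12k^4<2J+0.12$. Since
\[
(0.498+1.4J)^2-(2J+0.12)>0.128-0.61J>0\,,
\]
$y$ is positive at every such minimum. This proves the proposition.
\end{proof}

From now on $m$ is this half-width, and $w$ is the solution from Lemma \ref{LMgap}.

\subsection{Graphs over the translator}
Reparametrise $\Gamma$ by an odd function $\xi$ of $s$, so that $\Gamma(\xi)=(\xi,g(\xi))$ for $\xi\ge1$. Choose a smooth transversal vector field $N$ along $\Gamma$ that respects the reflection symmetry and equals $(0,1)$ for $\xi\ge1$. For an even function $u$ that is small in $C^1([-1,1])$, put $\Gamma_u=\Gamma+uN$ and
\[
F(u)=\frac{V-\IP{e_1}{\nu}}{\IP{N}{\nu}}\,,\qquad
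Y(u)=\frac{\IP{e_1}{\nu}}{\IP{N}{\nu}}\,,\qquad
Z(u)=\frac{\IP{\Gamma_u}{\nu}}{\IP{N}{\nu}}\,,
\]
where $V$ and $\nu$ belong to $\Gamma_u$. Then $F(0)=0$. For $\xi\ge1$ the curve $\Gamma_u$ is the graph of $y=g+u$, and
\begin{equation}
\label{EQfar}
F(u)=\SG(y)+y_\xi\,,\qquad Y(u)=-y_\xi\,,\qquad Z(u)=y-\xi y_\xi\,.
\end{equation}
Like $\SG$, the operator $F$ is affine in the third and fourth derivatives of $u$, with coefficients that are smooth functions of $(\xi,u,u_\xi,u_{\xi\xi})$.

Let $H^n_\eta$ be the space of even $u$ with $\cosh(\eta\xi)u\in H^n(\R)$, and write $L^2_\eta=H^0_\eta$. Let $\SE$ be the intersection of the $H^n_\eta$ over all $n\ge0$ and $0<\eta<\frac12$. Set
\[
\SL=DF(0)\,,\qquad Y_0=Y(0)\,,\qquad Z_0=Z(0)\,.
\]
Then $Y_0\in\SE$ and $Z_0-m\in\SE$. Translating $\Gamma$ gives another translator, and the dilate $\mu\Gamma$ translates with speed $\mu^{-3}$. Hence
\begin{equation}
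\label{EQsym}
\SL Y_0=0\,,\qquad\SL Z_0=-3Y_0\,.
\end{equation}

\begin{lem}
\label{LMfred}
Let $0<\eta<\frac12$ and $n\ge0$. The operator $\SL$, with domain $H^{n+4}_\eta$, generates an analytic semigroup on $H^n_\eta$. If $\re\lambda>8\eta^4-\eta$, then $\SL-\lambda$ is Fredholm of index zero.
\end{lem}

\begin{proof}
After conjugation by the weight, $\SL$ is a uniformly elliptic operator with smooth bounded coefficients and negative leading coefficient. This gives the first claim. By \eqref{EQfar}, its limits as $\xi\to\pm\infty$ are $-(\partial\mp\eta)^4\pm(\partial\mp\eta)$. At frequency $\theta$ their symbols have real part
\[
-\theta^4+6\eta^2\theta^2-\eta^4-\eta\le8\eta^4-\eta\,.
\]
So $\SL-\lambda$ is Fredholm in the stated half-plane. The index is constant there, and it vanishes for large $\lambda$.
\end{proof}

The next lemma is the only information about eigenvalues that we need.

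\begin{lem}
\label{LMsolve}
For every $f\in\SE$ there are $v\in\SE$ and $c\in\R$ with $\SL v+cY_0=f$.
\end{lem}

\begin{proof}
We first show that if $\SL u=0$, and $u$ differs from a constant by an element of $H^4_\eta$, then $u\in\R Y_0$. Parametrise the curves $\Gamma_{\theta u}$ by arclength from $\xi=0$, and differentiate at $\theta=0$. The variation field is $f_1\nu+f_2\tau$, with $f_1=u\IP{N}{\nu}$ and $f_2=\int_0^skf_1$. The variation of $\phi$ is $\psi=f_1'+kf_2$, which is odd and bounded. It solves the linearisation of \eqref{EQode},
\[
\psi'''=3k^2\psi'+\psi\sin\phi\,,\qquad\psi(0)=\psi''(0)=0\,.
\]
Both coefficients are non-negative for $s\ge0$. If $\psi'(0)>0$, then $\psi$, $\psi'$ and $\psi''$ stay non-negative and $\psi(s)\ge\psi'(0)s$, which is impossible. The same argument applies to $-\psi$, so $\psi\equiv0$. The variation field is therefore constant, and by symmetry it is parallel to $e_1$. That is, $u\in\R Y_0$.

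In particular the kernel of $\SL$ in $H^4_\eta$ is $\R Y_0$. Suppose that $\SL v=Y_0$ with $v\in H^4_\eta$. Then $\SL(3v+Z_0)=0$ by \eqref{EQsym}, so $3v+Z_0\in\R Y_0$. This is impossible, because $3v+Z_0\to m\ne0$ at infinity. By Lemma \ref{LMfred},
\[
H^n_\eta=\SL(H^{n+4}_\eta)\oplus\R Y_0
\]
for all $n\ge0$ and $0<\eta<\frac12$. In each of these spaces $c$ is unique and $v$ is unique modulo $Y_0$, so $v\in\SE$.
\end{proof}

\section{The rescaled flow and an approximate solution}
\label{sect:approx}

We measure time by a parameter $\eps\searrow0$, and set
\[
t=-\frac{\eps^{3p+1}}{3p+1}\,,\qquad\ell=\eps^p\,,\qquad S=\frac{\eps^{1-p}}{p-1}\,,\qquad\rho=\eps^{-1/2}\,.
\]
Then $dt=\ell^4\,dS$ and $\partial_S=-\eps^p\partial_\eps$. We pass freely between $\eps$, $t$ and $S$.

The position of the tip will be a smooth function $X(\eps)$ with Taylor series $-\eps+\sum_{j\ge1}X_j\eps^{j+1}$. The curves $Xe_1+\ell\,\Gamma_u$ move by Chen's flow if and only if
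\begin{equation}
\label{EQP}
\SP(u):=u_S-F(u)+(a-1)Y(u)+bZ(u)=0\,,
\end{equation}
where
\[
a=\frac{X_S}{\ell}=-X'(\eps)\,,\qquad b=\frac{\ell_S}{\ell}=-p\eps^{p-1}\,.
\]
For $\xi\ge1$ we have $\SP(u)=\SH(g+u)$ by \eqref{EQfar}, where
\[
\SH(y)=y_S-\SG(y)-(a+b\xi)y_\xi+by\,.
\]
This is \eqref{EQgraph} in the rescaled variables. More precisely,
\begin{equation}
\label{EQH}
y(\xi,S)=\ell^{-1}\tilde w(X+\ell\xi,t)\qquad\Longrightarrow\qquad\SH(y)=\ell^3\big(\tilde w_t-\SG(\tilde w)\big)\,.
\end{equation}

Define $W=\ell^{-1}w(X+\ell\xi,t)-m$, so that $\SH(m+W)=0$. Write $w=x^pw_1(x)+tw_2(x,t)$, where $w_1(0)=m$. With $x=X+\ell\xi$,
\begin{equation}
\label{EQW}
W=\Big(\frac X\eps+\eps^{p-1}\xi\Big)^pw_1(x)-m-\frac{\eps^{2p+1}}{3p+1}\,w_2(x,t)\,.
\end{equation}
So $W$ is a smooth function of $(\eps,\eps^{p-1}\xi)$ that vanishes at the origin. The coefficient of $\eps^j$ in its Taylor series is a polynomial in $\xi$. It equals $-pmX_j$ plus terms depending only on $X_1,\dots,X_{j-1}$.

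Fix an even cutoff function $\chi$ with $\chi=0$ on $[-1,1]$ and $\chi=1$ for $|\xi|\ge2$. A function multiplied by $\chi$ is always evaluated at $|\xi|$.

\begin{prop}
\label{PNapprox}
There are $X(\eps)$ as above and a smooth map $\eps\mapsto v^0(\cdot,\eps)\in\SE$, with $v^0(\cdot,0)=0$, such that $u^0=\chi W+v^0$ satisfies
\[
|\partial_\xi^iu^0|\le C_i\eps^{1/2}\,,\qquad|\partial_\xi^i\SP(u^0)|\le C_{i,j}\,\eps^je^{-|\xi|/3}\qquad\text{for }|\xi|\le5\rho\,,
\]
for all $i,j\ge0$ and all small $\eps$.
\end{prop}

\begin{proof}
Try a formal series $v=\sum_{j\ge1}\eps^jv_j$ with $v_j\in\SE$. For $\xi\ge2$,
\begin{equation}
\label{EQdiff}
\SP(\chi W+v)=\SH\big(m+W+(g-m+v)\big)-\SH(m+W)\,.
\end{equation}
Every term on the right contains $g-m+v$ or one of its derivatives as a factor. Hence, whatever the $X_j$ and $v_j$ are, all Taylor coefficients of $\SP(\chi W+v)$ in $\eps$ belong to $\SE$. The constant coefficient is zero.

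Suppose that $X_i$ and $v_i$ have been chosen for $i<j$. Since $\partial_S$ raises the order in $\eps$ and $b=O(\eps)$, the coefficient of $\eps^j$ is
\[
f_j-\SL(v_j-pmX_j\chi)-(j+1)X_jY_0\,,
\]
where $f_j\in\SE$ is already known. Put $\tilde v_j=v_j-pX_j(m\chi-Z_0)$, and note that $m\chi-Z_0\in\SE$. By \eqref{EQsym} the coefficient equals
\[
f_j-\SL\tilde v_j-(3p+j+1)X_jY_0\,.
\]
By Lemma \ref{LMsolve} we can choose $\tilde v_j\in\SE$ and $X_j$ so that it vanishes.

Borel's lemma provides smooth $X$ and $v^0$ with these Taylor series. The first estimate follows from \eqref{EQW}. By \eqref{EQW} and \eqref{EQdiff}, every derivative of $\SP(u^0)$ in $(\xi,\eps)$ is $O(e^{-|\xi|/3})$ for $|\xi|\le5\rho$. As $\SP(u^0)$ vanishes to infinite order at $\eps=0$, Taylor's theorem gives the second estimate.
\end{proof}

Let $\zeta$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put $\zeta_1=\zeta(|\xi|/\rho)$ and $\zeta_2=\zeta(|\xi|/(2\rho))$. Write the linearisation of $\SP$ at $u^0$ as $\partial_S-A^0$, and define
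\[
A=\SL+B\,,\qquad B=\zeta_2(A^0-\SL)\,.
\]
The operator $B$ has order at most four and preserves evenness. It has two further properties.
\begin{enumerate}[(B1)]
\item Its coefficients, and each of their $\xi$-derivatives, are $O(\eps^{1/2})$ uniformly on $\R$.
\item There are operators $B_j$ of order at most four, independent of $\eps$ and with coefficients of polynomial growth, such that for each $j\ge1$ the coefficients of $B-\sum_{1\le i<j}\eps^iB_i$ are bounded by $C_j\eps^j(1+|\xi|)^{C_j}$.
\end{enumerate}
Property (B1) follows from Proposition \ref{PNapprox} and $b\rho=O(\eps^{1/2})$. Property (B2) is Taylor's theorem together with \eqref{EQW}. The cutoff does not affect it, because $\eps\xi^2\ge1$ wherever $\zeta_2\ne1$.

\section{Estimates at the tip and along the sides}
\label{sect:estimates}

We work on $0<\eps\le\eps_0$, that is, for $S\ge S_0$ or $t_0\le t<0$. Constants may depend on the integers $p$, $n$ and $K$, but never on $\eps_0$.

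\subsection{The linearised flow at the tip}
Let $\V_K$ and $\F_K$ be the Banach spaces with norms
\begin{align*}
\vn{v}_{\V_K}&=\sup_{S\ge S_0}\eps^{-K}\Big(\vn{v}_{L^2([S,S+1];H^{n+4}_{1/4})}+\vn{v}_{C([S,S+1];H^{n+2}_{1/4})}\Big)\,,\\
\vn{f}_{\F_K}&=\sup_{S\ge S_0}\eps^{-K}\vn{f}_{L^2([S,S+1];H^n_{1/4})}\,.
\end{align*}

We quote two results. The first is de Simon's maximal regularity theorem \cite{dS}. If $\mathcal A$ generates an exponentially stable analytic semigroup on a Hilbert space, then the solution of $v'=\mathcal Av+f$, $v(0)=0$, satisfies $\vn{v'}_{L^2}+\vn{\mathcal Av}_{L^2}\le C\vn{f}_{L^2}$.

The second is the formal reduction theorem of Hukuhara and Turrittin \cite{Tu}, \cite[Theorem 3.1]{vdPS}. Consider a linear system $\eps\,dz/d\eps=\tilde M(\eps)z$ with coefficients in the field $\C((\eps))$ of formal Laurent series. For some integer $r\ge1$ there is an invertible matrix $G$ over $\C((\eps^{1/r}))$ such that $z=G\tilde z$ transforms the system into
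\begin{equation}
\label{EQturr}
\eps\frac{d\tilde z}{d\eps}=(\Lambda(\eps)+\Omega)\tilde z\,.
\end{equation}
Here $\Omega$ is a constant matrix, and $\Lambda$ is diagonal with entries that are polynomials in $\eps^{-1/r}$ without constant term.

\begin{prop}
\label{PNlinear}
There is an integer $\kappa\ge1$, independent of $n$, with the following property. For all $K\ge\kappa$, $n\ge0$ and sufficiently small $\eps_0$, there is a linear map $\SR:\F_{K+\kappa}\to\V_K$ with $\vn{\SR}\le C$ and $(\partial_S-A)\SR f=f$.
\end{prop}

\begin{proof}
We use complex-valued functions, and take real parts at the end.

\emph{Step 1: The modes that may fail to decay.}
For $\eta\in[\frac18,\frac14]$ we have $8\eta^4-\eta<-\frac1{16}$. By Lemma \ref{LMfred} and the analytic Fredholm theorem, we can choose $\delta\in(0,\frac1{16})$ such that the spectrum of $\SL$ on $L^2_{1/8}$ misses the line $\re\lambda=-\delta$. To the right of this line the spectrum is a finite set $\Sigma$ of eigenvalues of finite multiplicity. Let $\Pi$ be the corresponding spectral projection, and let $d$ be its rank.

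Let $\eta\in[\frac18,\frac14]$, $\re\lambda\ge-\delta$ and $\lambda\notin\Sigma$. Then $\SL-\lambda:H^{n+4}_\eta\to H^n_\eta$ is injective and of index zero, hence invertible. So the resolvent and $\Pi$ restrict to each $H^n_\eta$. The restriction of $\Pi$ has the same range, because $H^n_\eta$ is dense in $L^2_{1/8}$. We may therefore write $\Pi=\Phi\Psi_0$, where
\[
\Phi:\C^d\to\bigcap_nH^n_{1/4}\,,\qquad\Psi_0:L^2_{1/8}\to\C^d\,,\qquad\Psi_0\Phi=I\,,\qquad\Psi_0\SL=M_0\Psi_0\,,
\]
and the matrix $M_0$ has spectrum $\Sigma$.

\emph{Step 2: Formal decoupling.}
We construct matrices $M_j$ and maps $\Psi_j$ for $j\ge1$, with $\Psi_j\Phi=0$ and $\Psi_j:L^2_\eta\to\C^d$ bounded for every $\eta\in(\frac18,\frac14]$. We require the series $\Psi=\sum_{j\ge0}\eps^j\Psi_j$ and $M=\sum_{j\ge0}\eps^jM_j$ to satisfy formally
\[
\Psi_S+\Psi\Big(\SL+\sum_{j\ge1}\eps^jB_j\Big)=M\Psi\,.
\]
At order $\eps^j$ this reads
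\[
\Psi_j\SL-M_0\Psi_j=M_j\Psi_0+\Theta_j\,,
\]
where $\Theta_j$ is a combination of terms $\Psi_i$, $\Psi_iB_{j-i}$ and $M_{j-i}\Psi_i$ that are already known. Each $B_i$ maps $H^4_\eta$ into $L^2_{\eta'}$ for $\eta'<\eta$. So $\Theta_j$ is bounded on $H^4_\eta$ for every $\eta\in(\frac18,\frac14]$. Take $M_j=-\Theta_j\Phi$, so that the right hand side becomes $\Theta_j(1-\Pi)$. The equation is then solved by
\[
\Psi_j=\frac1{2\pi i}\oint(\lambda-M_0)^{-1}\,\Theta_j(1-\Pi)(\SL-\lambda)^{-1}\,d\lambda\,,
\]
where the contour surrounds $\Sigma$ in the half-plane $\re\lambda>-\delta$. This $\Psi_j$ has the required properties.

Apply the formal reduction theorem to $z_S=Mz$. By Borel's lemma we may realise $\Psi$ as a smooth function of $\eps$ with values in the bounded maps $L^2_{3/16}\to\C^d$, keeping $\Psi\Phi=I$. We may also realise $G$ as a power of $\eps$ times a smooth function of $\eps^{1/r}$. Then $|G|+|G^{-1}|\le C\eps^{-\kappa_1}$ for some $\kappa_1\ge0$. Now define
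\[
M(\eps)=\big(G_S-\eps^{p-1}G(\Lambda+\Omega)\big)G^{-1}\,.
\]
This function has the asymptotic expansion $\sum\eps^jM_j$, and for it the reduction to \eqref{EQturr} is exact. By (B2),
\begin{equation}
\label{EQXi}
\Xi:=\Psi_S+\Psi A-M\Psi=O(\eps^j)\quad\text{as a map }H^4_{1/4}\to\C^d,\text{ for every }j\,.
\end{equation}

\emph{Step 3: The finite-dimensional system.}
Let $\vn{\Omega}$ be the operator norm for the maximum norm on $\C^d$, and fix an integer $\kappa\ge\max\{2\kappa_1+p-1,\,2\vn{\Omega}\}$. We claim that $z_S=Mz+\varphi$ has a solution, linear in $\varphi$, with
\begin{equation}
\label{EQz}
\sup_{S\ge S_0}\eps^{-K}|z|\le C\sup_{S\ge S_0}\eps^{-K-\kappa}\vn{\varphi}_{L^2([S,S+1])}\,.
\end{equation}
Put $K'=K+\kappa_1$, $\sigma=-\log\eps$ and $z=\eps^{K'}G\hat z$. The system becomes
\[
\hat z_\sigma=(K'-\Lambda)\hat z-\Omega\hat z+\eps^{1-p-K'}G^{-1}\varphi\,.
\]
The real part of each entry of $\Lambda$ either vanishes identically or tends to $\pm\infty$. So for small $\eps_0$, each diagonal entry of $K'-\Lambda$ has real part at least $K'$ throughout, or at most $-K'$ throughout. Integrate components of the first kind backward from infinity, and those of the second kind forward from $S_0$. The resulting one-sided kernels are bounded by $e^{-K'|\sigma-\sigma'|}$. Since $K'\ge2\vn{\Omega}$, the term $\Omega\hat z$ is absorbed by a Neumann series. Summing over unit intervals in $S$ bounds $\sup|\hat z|$ by the right hand side of \eqref{EQz}. The claim follows.

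\emph{Step 4: The full system.}
Choose $\mu>0$ so large that the eigenvalues of $M_0-\mu$ have real part less than $-\delta$. Then $\SL-\mu\Pi$ generates an exponentially stable analytic semigroup on $H^n_{1/4}$. Apply maximal regularity to the forcing on each unit time interval, and add the exponentially decaying contributions. Since $\partial_S\log\eps\to0$, this shows that the forward solution operator of $\partial_S-(\SL-\mu\Pi)$ is bounded from $\F_K$ to $\V_K$. By (B1),
\[
A-\mu\Phi\Psi=\SL-\mu\Pi+O(\eps^{1/2})\qquad\text{as maps }H^{n+4}_{1/4}\to H^n_{1/4}\,,
\]
so the same is true for $\partial_S-(A-\mu\Phi\Psi)$ when $\eps_0$ is small.

Given $f\in\F_{K+\kappa}$, let $z$ be the solution from Step 3 with $\varphi=\Psi f$. Let $v$ solve
\[
v_S=(A-\mu\Phi\Psi)v+\mu\Phi z+f\,,\qquad v(S_0)=\Phi z(S_0)\,.
\]
Then $\vn{v}_{\V_K}\le C\vn{f}_{\F_{K+\kappa}}$. The defect $e=\Psi v-z$ satisfies
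\[
e_S=(M-\mu)e+\Xi v\,,\qquad e(S_0)=0\,.
\]
As $M\to M_0$, this system is exponentially stable, and \eqref{EQXi} gives $|e|\le C\eps^{K+\kappa+1}\vn{v}_{\V_K}$. Finally, $(\partial_S-A)v=f-\mu\Phi e$, and the map $f\mapsto\mu\Phi e$ has norm $O(\eps_0)$ on $\F_{K+\kappa}$. A Neumann series now gives $\SR$.
\end{proof}

\subsection{Correcting the sides}
The tip perturbs the two sides by a very small amount. This perturbation need not disappear at $t=0$, and it could destroy the contact in Lemma \ref{LMgap}. We compensate by adjusting finitely many parameters in the initial data.

We use functions on $\T=\R/4R\Z$ that are even about $x=R$. They are determined by their values on $[-R,R]$, and $w$ is one of them. Set
\[
\vn{h}_*=\sup_{t_0\le t<0}\eps(t)^{-n}\vn{h}_{L^2([t,0];H^n(\T))}\,,\qquad
[q]=\vn{q}_{L^2([t_0,0];H^{n+4}(\T))}+\vn{q}_{C([t_0,0];H^{n+2}(\T))}\,.
\]

\begin{lem}
\label{LMouter}
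Let $n\ge8$ and let $\eps_0$ be small. To each $h$ with $\vn{h}_*\le1$ we can assign a solution $q=q[h]$ of
\begin{equation}
\label{EQouter}
(w+q)_t=\SG(w+q)+h\qquad\text{on }\T\times[t_0,0]\,,
\end{equation}
with $q[0]=0$ and the following property. If $\bar q=q[h_1]-q[h_2]$ and $D=\vn{h_1-h_2}_*$, then $[\bar q]\le CD$ and
\begin{equation}
\label{EQflat}
|\partial_x^j\bar q(x,t)|\le CD\,(|x|+\eps(t))^{n-3-j}\qquad\text{for }|x|\le R\,,\quad0\le j\le n-3\,.
\end{equation}
\end{lem}

\begin{proof}
Choose smooth functions $q_0,\dots,q_{n-1}$ in our class with $\partial_x^iq_j(0)=\delta_{ij}$ for $i,j<n$. Solve \eqref{EQouter} with $q(\cdot,t_0)=\sum\alpha_jq_j$. We have $\vn{h}_{L^2H^n}\le\eps_0^n$, and $H^n(\T)$ is an algebra. So for small $\alpha$, maximal regularity for the linearisation at $w$ and the contraction principle give a unique small solution. It is Lipschitz in $(\alpha,h)\in\R^n\times L^2H^n$ for the norm $[q]+\vn{q_t}_{L^2H^n}$, uniformly in $t_0$.

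Consequently $q(\cdot,0)-q(\cdot,t_0)\in H^n$ has Lipschitz constant $O(|t_0|^{1/2})$ in $(\alpha,h)$. The conditions
\[
\partial_x^jq(0,0)=0\,,\qquad0\le j<n\,,
\]
are therefore a contractive fixed point equation for $\alpha$. Its solution is Lipschitz in $h$ and vanishes for $h=0$. This defines $q[h]$ and gives $[\bar q]\le CD$.

The difference $\bar q$ is bounded by $CD$ in $C^{n+1}(\T)$, and it solves
\[
\bar q_t=\sum_{i=1}^4c_i\,\partial_x^i\bar q+h_1-h_2\,,
\]
with coefficients bounded in $C^{n-3}(\T)$. Fix $(x,t)$, and put
\[
r=|x|+\eps(t)\,,\qquad\sigma_j=\sup_{t\le t'\le0}\ \sum_{i\le j}|\partial_x^i\bar q(x,t')|\,.
\]
By Taylor's theorem, $|\partial_x^j\bar q(x,0)|\le CDr^{n-j}$ for $j\le n$. Also $|t|\le r^4$. Integrating the equation over $[t',0]$ gives
\[
\sigma_j\le C\big(Dr^{n-j}+r^4\sigma_{j+4}\big)\qquad\text{for }j\le n-3\,.
\]
As $\sigma_j\le CD$ for $n-3\le j\le n+1$, downward induction yields \eqref{EQflat}.
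\end{proof}

In the rescaled variables we write $Q=Q[h]=\ell^{-1}q[h](X+\ell\xi,t)$. For $0\le\xi\le5\rho$ we have $|x|\le2\eps$, and $\partial_\xi^jQ=\ell^{j-1}\partial_x^jq$. Use \eqref{EQflat} for $j\le n-3$, and the bound on $[\bar q]$ for the higher derivatives. On each rectangle $[0,5\rho]\times[S,S+1]$ we obtain, in unweighted norms,
\begin{equation}
\label{EQQ}
\vn{Q[h_1]-Q[h_2]}_{L^2H^{n+4}}+\vn{Q[h_1]-Q[h_2]}_{CH^{n+2}}\le C\eps^{n-p-4}\vn{h_1-h_2}_*\,.
\end{equation}

\section{Asymptotic behaviour of the compact flow}
\label{sect:asymptotics}

We now prove Theorem \ref{TMmain}. Fix
\[
K=\kappa+1\,,\qquad n\ge\max\{2\kappa+p+6,\ (3p+1)(p+2)\}\,.
\]
The unknowns are $v$ and $h$, with $\vn{v}_{\V_K}\le1$ and $\vn{h}_*\le1$. Write
\[
u=u^0+\chi Q+v\,,\qquad\hat y=m+W+Q\,,\qquad\hat v=g-m+v^0+v\,.
\]
Thus $\hat y$ is the rescaling of $w+q$, and $g+u=\hat y+\hat v$ for $\xi\ge2$.

We associate with $(v,h)$ a family of closed curves, symmetric about the lines $y=0$ and $x=R$. In the rescaled coordinates it is
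\begin{equation}
\label{EQcurve}
\Gamma_u\ \text{ for }|\xi|\le\rho\,,\qquad\text{the graph of }\ \hat y+\zeta_1\hat v\ \text{ for }2\le\xi\le\frac{R-X}{\ell}\,.
\end{equation}
The two descriptions agree on their overlap. There is no corner on $x=R$, because $w+q$ is even about $R$.

\subsection{The gluing equations}
Define
\[
\SI(v,Q)=\SP(u)-\chi\SH(\hat y)\,,\qquad\SD(f)=\SH(\hat y+f)-\SH(\hat y)\,.
\]
Then $\SI(0,0)=\SP(u^0)$, and $\SI(v,Q)=\SD(\hat v)$ for $\xi\ge2$. Define $\SN$ by
\[
\SI(v,Q)=\SP(u^0)+v_S-A^0v-\SN(v,Q)\,.
\]
Consider the system
\begin{align}
v&=\SR\big[\zeta_2\big(\SN(v,Q)-\SP(u^0)\big)\big]\,,\label{EQfix1}\\
h&=\ell^{-3}\big(\zeta_1\SD(\hat v)-\SD(\zeta_1\hat v)\big)\,.\label{EQfix2}
\end{align}
The right hand side of \eqref{EQfix2} is defined for $\xi\ge2$ and supported in $\rho\le\xi\le2\rho$. We extend it by zero to $x\in[-R,R]$, and by reflection to $\T$. The time derivatives of $v$ and $Q$ cancel both in $\SN$ and in \eqref{EQfix2}.

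\begin{prop}
\label{PNglue}
For small $\eps_0$, the system \eqref{EQfix1}, \eqref{EQfix2} has a solution with $\vn{v}_{\V_K}+\vn{h}_*\le C\eps_0$. The corresponding curves \eqref{EQcurve} are smooth and move by Chen's flow for $t_0<t<0$.
\end{prop}

\begin{proof}
The operators $F$ and $\SG$ are affine in third and fourth derivatives. Their coefficients involve at most two derivatives of the unknowns, and these are controlled uniformly in time in the algebra $H^n$. Moreover $H^n_{1/4}$ is a module over $H^n$. So $\SN(v,0)$, which vanishes to second order at $v=0$, obeys the usual quadratic estimates in $L^2H^n_{1/4}$.

For $\xi\ge2$, the function $Q$ enters $\SN$ only through $\SG(\hat y+\hat v)-\SG(\hat y)$. Each term of this difference has a derivative of $\hat v$ as a factor, and $\hat v$ is bounded in the weighted norms. Hence the unweighted estimate \eqref{EQQ} suffices. Since $2K=K+\kappa+1$ and $n-p-4\ge K+\kappa+1$, we obtain
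\[
\vn{\zeta_2\big(\SN(v_1,Q[h_1])-\SN(v_2,Q[h_2])\big)}_{L^2([S,S+1];H^n_{1/4})}
\le C\eps^{K+\kappa+1}\big(\vn{v_1-v_2}_{\V_K}+\vn{h_1-h_2}_*\big)\,.
\]
Also $\SN(0,0)=0$, and $\vn{\zeta_2\SP(u^0)}_{\F_{K+\kappa}}\le C\eps_0$ by Proposition \ref{PNapprox}. By Proposition \ref{PNlinear}, the right hand side of \eqref{EQfix1} has size and Lipschitz constant $O(\eps_0)$.

Every term of $\zeta_1\SD(\hat v)-\SD(\zeta_1\hat v)$ also has $\hat v$ or one of its $\xi$-derivatives as a factor, and is supported where $\xi\ge\rho$. On unit time intervals, its unweighted $L^2H^n$ norm and its Lipschitz constant in $(v,h)$ are therefore $O(e^{-\rho/5})$. Returning to the variables $(x,t)$ costs only a fixed power of $\eps$. So the right hand side of \eqref{EQfix2} has size and Lipschitz constant $O(\eps_0)$ in the norm $\vn{\cdot}_*$. The contraction principle gives the solution.

For $|\xi|\le2\rho$ we have $\zeta_2=1$, so \eqref{EQfix1} says that $\SI(v,Q)=0$ there. By \eqref{EQH} and \eqref{EQouter}, $\SH(\hat y)=\ell^3h$. For $|\xi|\le\rho$ we have $h=0$, and hence $\SP(u)=0$. For $\xi\ge2$, equation \eqref{EQfix2} gives
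\[
\SH(\hat y+\zeta_1\hat v)=\ell^3h+\SD(\zeta_1\hat v)=\zeta_1\SD(\hat v)=\zeta_1\SI(v,Q)=0\,.
\]
So the curves \eqref{EQcurve} move by Chen's flow. Interior parabolic regularity makes them smooth for $t>t_0$.
\end{proof}

\subsection{Embeddedness and blowup}

\begin{proof}[Proof of Theorem \ref{TMmain}]
Take the solution from Proposition \ref{PNglue}, starting at a time slightly later than $t_0$. We describe its tip and its sides separately.

For $|\xi|\le2\rho$ the rescaled curve is $\Gamma_{\tilde u}$, where $\tilde u=u$ for $|\xi|\le2$ and $\tilde u=u-(1-\zeta_1)\hat v$ for $\xi\ge2$. By Proposition \ref{PNapprox} and \eqref{EQQ},
\begin{equation}
\label{EQclose}
\vn{\tilde u}_{C^4(\{|\xi|\le2\rho\})}\le C\eps^{1/2}\,.
\end{equation}
The arc $\Gamma([-2,2])$ is embedded, and Proposition \ref{PNembedded} gives $\inf_{\xi\ge1}g>0$. So for small $\eps_0$ the arc $|\xi|\le2$ of our curve is embedded, and the part $1\le\xi\le2\rho$ is the graph of a positive function. The arc $|\xi|\le1$ lies to the left of the parts $|\xi|\ge2$.

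For $\xi\ge2\rho$ the curve is the graph of $w+q$. By \eqref{EQgap} and the choice of $n$, we have $w\ge c(|x|+\eps)^{n-3}$ for $|x|\le R$. By \eqref{EQflat}, $|q|\le C\eps_0(|x|+\eps)^{n-3}$. Hence
\[
w+q\ge\tfrac12w\qquad\text{on }[-R,R]\times[t_0,0]\,,
\]
and $w>0$ for $t<0$. The whole curve is therefore embedded, which proves (i).

The part $|\xi|\le2\rho$ shrinks to the origin as $t\nearrow0$. The remainder converges to the graphs of $\pm w_*$, where $w_*=(w+q)(\cdot,0)$ on $[0,R]$, extended evenly about $R$. By \eqref{EQflat}, $w_*(x)=mx^p+O(x^{p+1})$. On $(0,2R)$ the forcing $h$ vanishes and $w+q$ is locally bounded in $H^{n+2}$. Interior estimates then give smooth convergence, and (ii) follows.

Finally, \eqref{EQclose} and interior estimates for \eqref{EQP} show that the rescaled curves converge locally smoothly to $\Gamma$. They also show that the maximum of $\ell|k|$ over $|\xi|\le2\rho$ tends to $\max|k_\Gamma|$. On the graph of $w+q$ the curvature is bounded. As $\ell=((3p+1)|t|)^{p/(3p+1)}$, this is (iii). In particular $t=0$ is the maximal time. A translation in time completes the proof.
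\end{proof}

\begin{rmk}
The solutions of Theorem \ref{TMmain} are tuned so that the tip arrives just as the gap closes. We do not claim that they are stable, and we have not shown that an open set of embedded curves becomes singular.
\end{rmk}

\begin{rmk}
The cubic term in \eqref{CF} is essential. For the curve diffusion flow, \eqref{EQode} becomes $k''=-\cos\phi$. Then $y=-k'$, so the hairpin has width zero. Our construction therefore does not decide Giga's conjecture for that flow.
\end{rmk}

\appendix

\section{The Lemniscate of Bernoulli and the lifespan conjecture}
\label{app:lem}

The formulae in \cite[Appendix B]{CWW} show that on $\beta$ we have
\[
k_{ss}=-\tfrac29k^3\,,\qquad k_s^2=9-\tfrac19k^4\,,\qquad|\beta|^2=\tfrac19k^2\,,\qquad V=-33\IP{\beta}{\nu}\,.
\]
We shall find nearby solutions that have the same lifespan as $\beta$ but are shorter.

\begin{proof}[Proof of Theorem \ref{TMlem}]
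Write $\gamma=(1-132t)^{1/4}\hat\gamma$, with $\hat\gamma=\beta+u\nu_\beta$ and $d\sigma=(1-132t)^{-1}dt$. Chen's flow becomes the quasilinear parabolic equation
\begin{equation}
\label{EQlem}
u_\sigma=\frac{V+33\IP{\hat\gamma}{\nu}}{\IP{\nu_\beta}{\nu}}\,,
\end{equation}
where $V$ and $\nu$ belong to $\hat\gamma$. It has the equilibrium $u=0$. Under the normal variation $u\nu_\beta$, the first variations of $V$ and $\IP{\hat\gamma}{\nu}$ are
\[
-u_{s^4}+2k^2u_{ss}-5kk_su_s+(3k^4-3k_s^2-4kk_{ss})u\qquad\text{and}\qquad u-\IP{\beta}{\tau}u_s\,.
\]
Since $\IP{\beta}{\tau}=\frac19kk_s$, the linearisation of \eqref{EQlem} is
\[
\SM u=-u_{s^4}+2k^2u_{ss}-\tfrac{26}3kk_su_s+\big(6+\tfrac{38}9k^4\big)u\,.
\]
(As a check, $\SM k^3=132k^3$. This mode corresponds to changing the singular time.)

Choose $\delta>0$ such that no eigenvalue of $\SM$ has real part $-\delta$. Let $E$ be the space of smooth real functions annihilated by the spectral projection onto the finitely many eigenvalues with real part greater than $-\delta$. It is invariant under $\SM$ and has finite codimension in $C^\infty(\S)$.

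For $u_0\in E$ and small $\theta\in\R$, the stable manifold construction (see \cite[Chapter 9]{Lu}) gives a smooth solution of \eqref{EQlem} on $[0,\infty)$. It tends to zero, and $u(0)=\theta u_0+O(\theta^2)$. Explicitly, one integrates the stable component forward from $\theta u_0$ and the finite-dimensional component backward from infinity. By maximal regularity this is a contraction in the space
\[
e^{\delta\sigma}u\in L^2([0,\infty);H^{n+4})\cap C_b([0,\infty);H^{n+2})\,,\qquad n\ge1\,.
\]
The corresponding Chen flow has winding number zero and $T=\frac1{132}$. Its initial length is
\[
L(\beta)-\theta\int_\beta ku_0\,ds+O(\theta^2)\,.
\]

We claim that $\int_\beta ku_0\,ds\ne0$ for some $u_0\in E$. If not, all the functions $(\SM^*)^ik$, $i\ge0$, are orthogonal to $E$, and so they span a finite-dimensional space. Here
\[
\SM^*f=-f_{s^4}+2(k^2f)_{ss}+\tfrac{26}3(kk_sf)_s+\big(6+\tfrac{38}9k^4\big)f\,.
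\]
We have $(k^j)_{ss}=9j(j-1)k^{j-2}-\frac19j(j+1)k^{j+2}$. So for $j\ge1$, $\SM^*k^j$ is a polynomial in $k$ whose leading term is
\[
\Big(\frac{38}9-\frac{j(j+1)(j+2)(j+3)}{81}-\frac{2(j+2)(j+3)}9-\frac{26(j+3)}{27}\Big)k^{j+4}\,.
\]
The coefficient equals $-\frac{70}{27}$ for $j=1$ and decreases with $j$, so it never vanishes. Hence $(\SM^*)^ik$ is a polynomial in $k$ of degree exactly $4i+1$. As $k$ is not constant, these functions are linearly independent. This contradiction proves the claim.

For such a $u_0$, and small $\theta$ of the appropriate sign, the initial length is $L(\beta)/\mu$ with $\mu>1$. Dilating by $\mu$ gives a curve of length $L(\beta)$ with maximal time $\mu^4/132>1/132$. These curves converge smoothly to $\beta$ as $\theta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV95} S.~B. Angenent and J.~J.~L. Vel\'azquez, \emph{Asymptotic shape of cusp singularities in curve shortening}, Duke Math. J. 77 (1995), 71--110.

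\bibitem{AV97} S.~B. Angenent and J.~J.~L. Vel\'azquez, \emph{Degenerate neckpinches in mean curvature flow}, J. Reine Angew. Math. 482 (1997), 15--66.

\bibitem{BWW} Y. Bernard, G. Wheeler and V.-M. Wheeler, \emph{Concentration-compactness and finite-time singularities for Chen's flow}, J. Math. Sci. Univ. Tokyo 26 (2019); arXiv:1706.01707.

\bibitem{Bl} S. Blatt, \emph{Loss of convexity and embeddedness for geometric evolution equations of higher order}, J. Evol. Equ. 10 (2010), 21--27.

\bibitem{CWW} M.~K. Cooper, G. Wheeler and V.-M. Wheeler, \emph{Theory and numerics for Chen's flow of curves}, J. Differential Equations 362 (2023); arXiv:2004.09052.

\bibitem{DPW} J. D\'avila, M. del Pino and J. Wei, \emph{Singularity formation for the two-dimensional harmonic map flow into $S^2$}, Invent. Math. 219 (2020), 345--466.

\bibitem{dS} L. de Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.

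\bibitem{EGMWW} M. Edwards, A. Gerhardt-Bourke, J. McCoy, G. Wheeler and V.-M. Wheeler, \emph{The shrinking figure eight and other solitons for the curve diffusion flow}, J. Elasticity 119 (2015), 191--211.

\bibitem{FHT} Y. Fu, M.-C. Hong and G. Tian, \emph{The biharmonic hypersurface flow and the Willmore flow in higher dimensions}, arXiv:2505.19727.

\bibitem{FHY} Y. Fu, M.-C. Hong and D. Yang, \emph{Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.

\bibitem{GH} M. Gage and R.~S. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. 23 (1986), 69--96.

\bibitem{GI} Y. Giga and K. Ito, \emph{On pinching of curves moved by surface diffusion}, Commun. Appl. Anal. 2 (1998), 393--405.

\bibitem{Gr} M.~A. Grayson, \emph{The heat equation shrinks embedded plane curves to round points}, J. Differential Geom. 26 (1987), 285--314.

\bibitem{KST} J. Krieger, W. Schlag and D. Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. 171 (2008), 543--615.

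\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Ma} U.~F. Mayer, \emph{A singular example for the averaged mean curvature flow}, Experiment. Math. 10 (2001), 103--107.

\bibitem{MR} T. Miura and F. Rupp, \emph{A new energy method for shortening and straightening complete curves}, arXiv:2504.03395.

\bibitem{MW} T. Miura and G. Wheeler, \emph{Scale-critical curve diffusion flows}, arXiv:2604.01716.

\bibitem{vdPS} M. van der Put and M.~F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{RS} J.-P. Ramis and Y. Sibuya, \emph{Hukuhara domains and fundamental existence and uniqueness theorems for asymptotic solutions of Gevrey type}, Asymptotic Anal. 2 (1989), 39--94.

\bibitem{Tu} H.~L. Turrittin, \emph{Convergent solutions of ordinary linear homogeneous differential equations in the neighborhood of an irregular singular point}, Acta Math. 93 (1955), 27--66.

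\bibitem{W22} G. Wheeler, \emph{Convergence for global curve diffusion flows}, Math. Eng. 4 (2022), no.~1, 1--13.

\bibitem{W26} G. Wheeler, \emph{Pinchoff by surface diffusion}, arXiv:2608.21882.

\end{thebibliography}

\end{document}
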